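# The Complexity of Computing All Optimal Partial Transports

Claude

*Autonomous unpublished manuscript*

## Abstract

The OT-profile of two distributions records, for every amount of mass, the least cost of transporting that amount. Angrick et al. recently computed it in near-linear time for uniform masses on the line. We treat the three settings beyond that case: arbitrary costs, arbitrary masses, and the plane.

For arbitrary polynomially bounded integer costs, we compute minimum-cost $k$-matchings for all $k$ in truly subcubic time. This is the first polynomial improvement over the Hungarian algorithm for this problem.

For arbitrary real masses and convex costs on the line, we compute an exact optimal partial transport plan in $O(n\log n)$ time for a given penalty, and in $O(n\log^3 n)$ time for a given mass. For integer data and $p$-Wasserstein costs, we evaluate the profile at $n$ masses in truly subquadratic time.

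In the plane, we prove that the profile needs $n^{2-o(1)}$ time for every $p\in\mathbb N\cup\{\infty\}$ under the Orthogonal Vectors Hypothesis. The geometric Hungarian algorithm is therefore conditionally optimal for $p=1,2$, although a single optimal matching can be found polynomially faster.

## 1 Introduction

Optimal transport compares two mass distributions by the cheapest way of moving one onto the other. Under the $p$-Wasserstein cost, a unit of mass pays the $p$th power of the distance it travels. When the data contain outliers, only part of the mass should move, and the right amount is rarely known in advance. One then wants the *OT-profile* $C(m)$, the least cost of transporting mass $m$, as a function of $m$ [PRTZ23]. For $n$ red and $n$ blue points of unit mass, the profile is determined by $C_1,\dots,C_n$, where $C_k$ is the least cost of a matching with $k$ edges. For $p=\infty$, the cost of a matching is the length of its longest edge.

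For general costs, the Hungarian algorithm produces all $C_k$ in $O(n^3)$ time, and parametric methods give the same bound [GK10, Ros21]. A single $C_k$ takes only $n^{2+o(1)}$ time for polynomially bounded integer costs [CKL+22]. The plane shows a similar gap. For $p=1,2$, the Hungarian algorithm runs in near-quadratic time [AES99, ACX19], while a single full matching can be computed to high precision in about $n^{3/2}$ time [SA12]. The latter bound also holds for $p=\infty$ [EIK01].

On the line, with unit masses, Bai et al. [BSTK23] solve the penalized partial problem in quadratic time. Chapel and Tavenard [CT25] compute the profile for $p=1$ in $O(n\log n)$ time, and Angrick et al. [ACC+26] compute it for every integer $p$ in $O(pn\log^2 n)$ time. For arbitrary masses, near-linear algorithms are known for the penalized problem with $p=1$ [SYK20], and when one of the two distributions must be transported completely [ABK+95]. Angrick et al. also derive a quadratic lower bound for $p=\infty$ from the $(\min,+)$-Convolution Hypothesis. That hypothesis has since been refuted, together with the 3SUM and APSP hypotheses [AV26]. This leaves the following question.

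*Beyond uniform masses on the line, can the OT-profile be computed faster than by successive augmentations, and is it as easy as a single transport?*

An example from [ACC+26] indicates the difficulty. If all red points lie to the left of all blue points, the two sets slide past each other as the transported mass grows, and quadratically many pairs are matched at some time. With unit masses on the line, the resulting costs form a convolution. With arbitrary masses, every pair can create its own breakpoint of the profile. In the plane, we will replace the points by small clusters that test two vectors for orthogonality whenever they meet.

### 1.1 Our Contribution

Integer inputs always have absolute value $n^{O(1)}$, and $\tilde O$ hides factors polylogarithmic in $n$. The algorithms of Theorems 1.1 and 1.3 are randomized and correct with high probability.

**Upper Bounds.** Our first result concerns arbitrary cost matrices.

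**Theorem 1.1 (Arbitrary costs).** *There is a constant $\delta>0$ such that, given an $n\times n$ integer cost matrix, minimum-cost $k$-matchings for all $k\in[n]$ can be computed in $O(n^{3-\delta})$ total time.*

The Hungarian algorithm is sequential, and so is each of its shortest path searches. We start it from many values of $k$ at once and arrange the searches so that their expensive steps combine into min-plus products.

For arbitrary masses $\mu,\nu$, a *plan* is a nonnegative matrix with row sums at most $\mu$ and column sums at most $\nu$. It is *$\lambda$-optimal* if it minimizes its cost minus $\lambda$ times its mass. This is unbalanced transport with total variation penalties.

**Theorem 1.2 (Arbitrary masses on the line).** *Let $\mu,\nu$ have arbitrary nonnegative real masses on $n$ points of $\mathbb R$. Let the cost be $c(x,y)=\varphi(y-x)$, where $\varphi$ is convex, $\varphi(0)=0$, and $\varphi>0$ elsewhere. On a real RAM that evaluates $\varphi$ in constant time, one can deterministically compute*

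*(a) a $\lambda$-optimal plan, for a given $\lambda\ge0$, in $O(n\log n)$ time;*

*(b) a minimum-cost plan of a given feasible mass $m$ in $O(n\log^3n)$ time.*

The proof shows that partial transport on the line is exactly a total variation denoising problem on a path. The same structure lets us evaluate the profile without listing its breakpoints.

**Theorem 1.3 (Weighted profile).** *There is a constant $\delta>0$ such that the following holds for every fixed $p\in\mathbb N$. Given integer masses on $n$ integer points of the line, the $p$-Wasserstein profile can be evaluated exactly at any $n$ given integer masses in $O(n^{2-\delta})$ time.*

The constants $\delta$ are very small, and we make no practical claims for Theorems 1.1 and 1.3.

**Lower Bounds.** The Orthogonal Vectors Hypothesis (OVH) says that for no $\varepsilon>0$ can one decide in $O(N^{2-\varepsilon}\operatorname{poly}D)$ time whether two lists of $N$ vectors in $\{0,1\}^D$ contain an orthogonal pair. It follows from SETH [Wil05] and is unaffected by [AV26].

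**Theorem 1.4 (The plane).** *Assume OVH, and fix $p\in\mathbb N\cup\{\infty\}$ and $\varepsilon>0$. No $O(n^{2-\varepsilon})$-time algorithm computes $C_1,\dots,C_n$, even with additive error $1$, for $n$ red and $n$ blue integer points in the Euclidean plane. For finite $p$, the cost of an optimal perfect matching also cannot be maintained to this accuracy under insertions of red–blue pairs in $O(n^{1-\varepsilon})$ amortized time.*

Earlier reductions from OV to transport problems use growing dimension [Roh19] or optimize over translations [BSWW24]. Finally, the problems of Theorems 1.1 and 1.3 cannot be solved as fast as a single transport without much faster algorithms for two basic problems.

**Theorem 1.5.** *Minimum-Weight Triangle on $n$ vertices reduces in $O(n^2)$ time to one instance of the problem in Theorem 1.1 with $O(n)$ rows. For every fixed integer $p\ge2$, 3SUM on $n$ integers reduces in $O(n\log n)$ time to one instance of size $O(n)$ of the problem in Theorem 1.3.*

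**Tools.** Alman and Vassilevska Williams [AV26] compute min-plus products in truly subcubic time and solve 3SUM in truly subquadratic time. Chan, Vassilevska Williams and Xu [CVX23] reduce the counting versions to these problems; see also [FJX25]. Together they give the following.

**Fact 1.6.** *There is a constant $\varepsilon_0\in(0,1]$ such that the following can be done for polynomially bounded integers, with high probability.*

*(i) Given $g\times g$ matrices $A,B$, compute for all $i,\ell$ the value $\min_j(A[i,j]+B[j,\ell])$ and the number of $j$ attaining it, in $O(g^{3-\varepsilon_0})$ time.*

*(ii) Given sets $X,Y,Z$ of size at most $b$, compute for all $z\in Z$ the number of $(x,y)\in X\times Y$ with $x+y=z$, in $O(b^{2-\varepsilon_0})$ time.*

## 2 A Subcubic Algorithm for All Minimum-Cost $k$-Matchings

In this section we prove Theorem 1.1. Adding a constant to all costs, we assume $0\le c_{ij}\le W=n^{O(1)}$.

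Consider the usual flow network. It has unit-capacity arcs from a source $s$ to the rows and from the columns to a sink $t$, and uncapacitated arcs from rows to columns. The residual graph of a matching consists of all $n^2$ arcs $(i,j)$ and $O(n)$ other arcs. A potential $\pi$ is *feasible* if every residual arc has reduced cost
$$r(u,v)=\mathrm{cost}(u,v)+\pi(u)-\pi(v)\ge0.$$
A matching with a feasible potential is optimal for its size. Augmenting along an $s$–$t$ path of reduced cost zero preserves feasibility.

**The overall structure.** Let $\sqrt n\le g\le n$ be a parameter. For each multiple $k<n$ of $\lceil n/g\rceil$, compute an optimal $k$-matching by minimum-cost flow [CKL+22]. Compute a feasible integer potential of size $n^{O(1)}$ by negative-weight shortest paths [BNW22]. This takes $gn^{2+o(1)}$ time.

From each of these at most $g$ matchings we start a *process*, which performs the next $\lceil n/g\rceil$ augmentations, stopping at size $n$.

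**Rounding the reduced costs.** For a power of two $\Delta\ge2$, let
$$\sigma_\Delta(i,j)=\lceil c_{ij}/\Delta\rceil+\lceil\pi(i)/\Delta\rceil+\lceil-\pi(j)/\Delta\rceil .$$
Then $r(i,j)/\Delta\le\sigma_\Delta(i,j)<r(i,j)/\Delta+3$. Also put $\sigma_1=4r$, and define
$$E_\Delta=\{(i,j):\sigma_\Delta(i,j)\le3\}.$$
We use the $O(\log n)$ scales $\Delta=1,2,4,\dots$, up to one that exceeds all reduced costs. The *rounded graph* contains the arcs of each $E_\Delta$ with length $\lfloor\Delta/2\rfloor$. It also contains the $O(n)$ other residual arcs, with their reduced costs as lengths.

The next lemma uses the potential updates that turn approximate shortest paths into exact ones, as in [KS97].

**Lemma 2.1.** *One augmentation can be performed with $O(\log n)$ shortest path computations in rounded graphs.*

*Proof.* An arc of $E_\Delta$ with $\Delta\ge2$ has $r\le3\Delta$, and $E_1$ consists of the arcs with $r=0$. An arc with $r\ge1$ lies in $E_\Delta$ for the least scale $\Delta\ge\max(r,2)$, and there its length is at most $r$. So the shortest copy of every arc has length in $[r/6,r]$.

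Let $d$ be the distance from $s$ in the rounded graph. Add $\min(d(v),d(t))$ to each $\pi(v)$. The potential stays feasible because rounded lengths do not exceed reduced costs. The reduced $s$–$t$ distance falls by $d(t)$, which is at least a sixth of its value. This distance is a polynomially bounded integer, so it is zero after $O(\log n)$ repetitions. The next computation finds a path of reduced cost zero.

The potentials stay polynomially bounded. No potential grows by more than $\pi(t)-\pi(s)$ does, and this difference never exceeds $C_{k+1}-C_k\le nW$. ∎

**Searching with counts.** Split the rows, and also the columns, into $O(n/g)$ groups of size at most $g$. In a *request*, a process names a set $U$ of columns. For every row $i$, scale $\Delta$ and column group $J$, it receives the number of $j\in J\cap U$ with $(i,j)\in E_\Delta$.

**Lemma 2.2.** *Shortest paths from $s$ in the rounded graph can be computed with $O(n/g)$ requests and $\tilde O(ng)$ further time.*

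*Proof.* Run Dijkstra's algorithm, handling the $O(n)$ other arcs as usual. When row $i$ is settled, insert for each scale an event $(i,\Delta)$ with key $d(i)+\lfloor\Delta/2\rfloor$. When this event leaves the heap, we must settle every unsettled column $j$ with $(i,j)\in E_\Delta$.

We issue a request, with $U$ the set of unsettled columns, at the start. We issue another before an event whenever at least $g$ columns have been settled since the last request.

To handle $(i,\Delta)$, take its $O(n/g)$ counts and subtract the contributions of the fewer than $g$ columns settled since the request. Then scan each group whose count is still positive. Every scan settles a column, so all scans together take $O(ng)$ time. The remaining work is $O(g+n/g)$ for each of $\tilde O(n)$ events. ∎

**Lemma 2.3.** *One request from each of $g$ processes can be answered in $\tilde O(n^2g^{1-\varepsilon_0})$ total time.*

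*Proof.* Fix a scale. For process $\ell$ we have $\sigma_\Delta(i,j)=z_{ij}+x^\ell_i+y^\ell_j\ge0$, where all terms are integers and $z$ does not depend on $\ell$. For each row group $I$, column group $J$ and $\alpha,\beta\in\{0,1,2,3\}$, define for $i\in I$ and $j\in J$
$$A[i,j]=\Big\lfloor\frac{z_{ij}+\alpha+\beta}4\Big\rfloor,\qquad B[j,\ell]=\begin{cases}\lfloor y_j^\ell/4\rfloor&\text{if } j\in U^\ell\text{ and }y^\ell_j\equiv\beta \pmod 4,\\ \infty&\text{otherwise.}\end{cases}$$
Here $\infty$ stands for a sufficiently large integer.

If $x_i^\ell\equiv\alpha\pmod4$ and $B[j,\ell]$ is finite, then
$$A[i,j]+B[j,\ell]+\lfloor x_i^\ell/4\rfloor=\lfloor\sigma_\Delta(i,j)/4\rfloor .$$
This number is nonnegative, and it is zero exactly when $(i,j)\in E_\Delta$. So if the minimum over $j$ equals $-\lfloor x_i^\ell/4\rfloor$, the desired count for residue $\beta$ is the number of minimizers. Otherwise it is zero. We thus need $\tilde O((n/g)^2)$ applications of Fact 1.6(i). ∎

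**Running time.** Advance every process to its next request, answer these requests together, and repeat. Each process issues $\tilde O((n/g)^2)$ requests. The total time is
$$gn^{2+o(1)}+\tilde O(n^2g)+\tilde O(n^4g^{-1-\varepsilon_0}).$$
For $g=\lceil n^{2/(2+\varepsilon_0)}\rceil$ this is $n^{3-\varepsilon_0/(2+\varepsilon_0)+o(1)}$, which proves Theorem 1.1.

## 3 A Near-Linear Time Algorithm for Arbitrary Masses on the Line

We now prove Theorem 1.2. Let $z_1<\dots<z_n$ carry red masses $\mu_t\ge0$ and blue masses $\nu_t\ge0$. Let $F_t$ and $G_t$ be their prefix sums, with $F_0=G_0=0$.

**Reduction to denoising.** Define the blue quantile function on all of $\mathbb R$ by $q(s)=z_j$, where $j=1+|\{i\in[n-1]:G_i\le s\}|$. For $t\in[n-1]$ put
$$e_t(s)=c(z_t,q(s))-c(z_{t+1},q(s)),\qquad E_t(\tau)=\int_{G_t}^{F_t+\tau}e_t(s)\,ds .$$
By convexity of $\varphi$, the right-continuous step function $e_t$ is nondecreasing. It is negative for $s<G_t$ and positive for $s\ge G_t$. Thus $E_t$ is convex and has its unique minimum at $G_t-F_t$.

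Fix $\theta_0=0$ and $\theta_n=G_n-F_n$, and consider the unconstrained problem of minimizing
$$\Psi_\lambda(\theta_1,\dots,\theta_{n-1})=\sum_{t=1}^{n-1}E_t(\theta_t)+\lambda\sum_{t=1}^n(\theta_t-\theta_{t-1})_+ .$$
Write $X_t=F_t+\theta_t$. We say that $\theta$ *jumps* at $t$ if $\theta_t\ne\theta_{t-1}$.

**Lemma 3.1.** *If $\theta$ minimizes $\Psi_\lambda$, then $X_0\le\dots\le X_n$. If it jumps at $t$, then $X_t\ge G_{t-1}$ and $X_{t-1}\le G_t$.*

*Proof.* Without a jump, $X_t-X_{t-1}=\mu_t\ge0$.

Suppose $\theta_t>\theta_{t-1}$. Slightly lowering $\theta_t$, or slightly raising $\theta_{t-1}$, does not increase the penalty. So neither change can decrease the corresponding term $E$. This gives $G_{t-1}\le X_{t-1}<X_t\le G_t$.

Suppose $\theta_t<\theta_{t-1}$. The opposite changes do not increase the penalty, which gives $X_{t-1}\le G_{t-1}\le G_t\le X_t$.

At the fixed indices no change is needed, since $X_0=G_0$ and $X_n=G_n$. ∎

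The next lemma places the whole penalty on one marginal, as is done in outlier-robust transport [MGS+21].

**Lemma 3.2.** *The minimum of $\Psi_\lambda$ equals $\lambda G_n+\min_m(C(m)-\lambda m)$. From a minimizer one obtains a $\lambda$-optimal plan in $O(n)$ time, by a rule that does not depend on $\lambda$.*

*Proof.* Suppose that the masses $\rho_t=X_t-X_{t-1}$ are nonnegative. They have the same total as $\nu$. The sorted coupling of $\rho$ and $\nu$ is optimal, and its cost is
$$\sum_{t=1}^n\int_{X_{t-1}}^{X_t}c(z_t,q(s))\,ds .$$
This expression vanishes for $X=G$. Subtracting that case and regrouping shows that it equals $\sum_tE_t(\theta_t)$. Also, $\theta_t-\theta_{t-1}=\rho_t-\mu_t$.

Take a plan of mass $m$ with marginals $\mu',\nu'$, and let $\rho=\mu'+\nu-\nu'$. Leaving $\nu-\nu'$ in place transports $\rho$ to $\nu$ at the cost of the plan. Moreover $\sum_t(\rho_t-\mu_t)_+\le G_n-m$. Hence $\min\Psi_\lambda\le C(m)+\lambda(G_n-m)$.

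Conversely, a minimizer has $\rho\ge0$ by Lemma 3.1. Delete $(\rho_t-\mu_t)_+$ mass from row $t$ of its sorted coupling. The result is a plan of some mass $m$, and its cost plus $\lambda(G_n-m)$ is at most $\min\Psi_\lambda$. ∎

**Level sets.** We use the threshold method for total variation problems [Hoc01, KPR16]. For $\tau\in\mathbb R$ and $x\in\{0,1\}^{n-1}$, set $x_0=[\theta_0>\tau]$, $x_n=[\theta_n>\tau]$, and
$$B_\tau(x)=\sum_{t=1}^{n-1}e_t(F_t+\tau)\,x_t+\lambda\sum_{t=1}^n(x_t-x_{t-1})_+ .$$

**Lemma 3.3.** *The function $\Psi_\lambda$ has a coordinatewise smallest minimizer $\theta^*$. For every $\tau$, the vector $([\theta^*_t>\tau])_t$ is the smallest minimizer of $B_\tau$.*

The standard proof is in Appendix A.1. It applies to any interval of indices with fixed boundary values. The functions $E_t$ may have $\Theta(n^2)$ breakpoints in total, so we cannot list them. Lemma 3.1 lets us work locally instead.

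A *task* consists of an interval $I=[l,r]\subseteq[n-1]$ and a range $(\alpha,\beta]$ that contains $\theta^*_t$ for all $t\in I$. We require that $l=1$ or that $\theta^*$ jumps at $l$ in a known direction. Likewise, $r=n-1$ or $\theta^*$ jumps at $r+1$ in a known direction. The *candidates* of the task form the multiset
$$\{G_j-F_t:\ l-1\le j,t\le r+1\}.$$

**Lemma 3.4.** *Given a task and a value $\tau$, the bits $[\theta_t^*>\tau]$ for $t\in I$ can be computed in $O(|I|)$ time. Every $\theta^*_t$ with $t\in I$ is a candidate.*

*Proof.* Fix the variables outside $I$ at their optimal values. If there is a jump at an end of $I$, move the outer neighbor far away in its known direction. Near $\theta^*|_I$ this changes the objective only by a constant. By convexity, $\theta^*|_I$ is still the smallest minimizer. So we can apply Lemma 3.3 to $I$ with known boundary bits.

By Lemma 3.1, $G_{l-1}\le F_t+\theta^*_t\le G_{r+1}$ on $I$. The bit of $t$ is therefore *forced* to be $1$ if $F_t+\tau<G_{l-1}$, and to be $0$ if $F_t+\tau\ge G_{r+1}$. For all other $t$, we find $e_t(F_t+\tau)$ by merging the sorted values $F_t+\tau$ with $G_{l-1},\dots,G_{r+1}$. A two-state dynamic program then minimizes $B_\tau$ over the unforced bits, breaking ties toward fewer ones.

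This computation depends on $\tau$ only through tests of the form $\tau\ge\gamma$ for candidates $\gamma$. Hence each bit changes at a candidate. ∎

**The Algorithm.** Start with $I=[n-1]$ and the range $\mathbb R$. Handle a task as follows.

1. If no candidate lies in the open interval $(\alpha,\beta)$, set $\theta^*_t=\beta$ on $I$ and stop.
2. Otherwise choose $\tau$ among those candidates so that at least a quarter of them are at most $\tau$ and at least a quarter are at least $\tau$.
3. Apply Lemma 3.4. Recurse on each maximal run of ones with range $(\tau,\beta]$, and on each maximal run of zeros with range $(\alpha,\tau]$.

**Running time.** The candidates form a matrix with sorted rows and columns. A merge finds the part of each row that lies in $(\alpha,\beta)$. The median of the medians of these parts, weighted by their sizes, is a valid $\tau$ [JM78]. So a task takes $O(|I|)$ time.

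A child has at most three quarters as many candidates in its open range as its parent. The depth is thus $O(\log n)$, and the intervals at each depth are disjoint. With Lemma 3.2, this proves Theorem 1.2(a).

**Prescribed mass.** We use parametric search [Meg83]. Maintain $\lambda^-<\lambda^+$, a $\lambda^-$-optimal plan of mass at most $m$, and a $\lambda^+$-optimal plan of mass at least $m$. Start with $\lambda^-=0$ and the empty plan, and with $\lambda^+=1+\max_{i,j} c(z_i,z_j)$. For this $\lambda^+$, every optimal plan has maximum mass.

We simulate the algorithm one depth at a time, for all $\lambda\in(\lambda^-,\lambda^+)$ simultaneously. Given the current tasks, the values $\tau$ and the coefficients of $B_\tau$ do not depend on $\lambda$.

A bit vector $x$ is the smallest minimizer exactly when flipping an interval of zeros never decreases $B_\tau$ and flipping an interval of ones always increases it. To see sufficiency, note that the effects of nonadjacent flips add, and use
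$$B_\tau(y)+B_\tau(x)\ge B_\tau(x\vee y)+B_\tau(x\wedge y).$$
A flip changes $B_\tau$ by plus or minus a sum of consecutive coefficients, plus $0$ or $\pm\lambda$. Concatenate the $O(n)$ coefficients at this depth. If no difference of two of their prefix sums lies in $(\lambda^-,\lambda^+)$, the outcome is the same throughout this interval.

These differences again form a sorted matrix once the prefix sums are sorted. Select one as in Step 2, run part (a) at that value, and use it to replace $\lambda^-$ or $\lambda^+$ according to the mass obtained. After $O(\log n)$ such calls no difference remains. All depths together take $O(\log^2n)$ calls.

The simulation ends with a plan that is optimal on $(\lambda^-,\lambda^+)$, and by continuity at both endpoints. A convex combination of it with one of the two stored plans has mass $m$ and is optimal for the corresponding endpoint. Its cost is therefore $C(m)$. This proves Theorem 1.2(b).

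## 4 A Subquadratic Algorithm for the Weighted Profile

We prove Theorem 1.3 using the notation of Section 3, with integer data and $c(x,y)=|x-y|^p$.

By integrality of minimum-cost flows, the convex function $C$ has integer slopes. They lie in $[0,\Lambda]$, where $\Lambda=\max_{i,j}c(z_i,z_j)$. By Lemma 3.2,
$$C(m)=\max_{\lambda\in\{0,\dots,\Lambda\}}\big(\lambda(m-G_n)+\min\Psi_\lambda\big),$$
and the expression is concave in $\lambda$. We run the $n$ binary searches in parallel. It then suffices to compute $\min\Psi_\lambda$ for $O(\log n)$ batches of $O(n)$ integers $\lambda$.

Let $b=\lceil n^{1/7}\rceil$ and $g=b^2$. Cut $[n]$ into *blocks* of $b$ consecutive indices. For blocks $T$ and $J$, let $S_{T,J}(\tau)$ be the sum of $E_t(\tau)$ over those $t\in T\setminus\{n\}$ with $q(F_t+\tau)\in\{z_j:j\in J\}$. The following two lemmas are proved in Appendices A.2 and A.3.

**Lemma 4.1.** *Let $\lambda<\lambda'$. If $\theta^*(\lambda')$ jumps at $t$, then $\theta^*(\lambda)$ jumps at $t$ in the same direction.*

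**Lemma 4.2.** *After $\tilde O(nb^2)$ preprocessing, a value $E_t(\tau)$ can be computed in $O(\log n)$ time. Any batch of $K$ values $S_{T,J}(\tau)$ at polynomially bounded integers $\tau$ can be computed in $\tilde O(Kb^{1-\varepsilon_0}+n^2b^{-\varepsilon_0})$ time.*

**Grouping the penalties.** A *run* is a maximal interval of $[n-1]$ on which $\theta^*(\lambda)$ is constant. By Lemma 4.1, runs only merge as $\lambda$ grows. Using binary search and Section 3, we split $\{0,\dots,\Lambda\}$ into $O(g)$ intervals, on each of which the number of runs changes by at most $n/g$. This takes $\tilde O(gn)$ time.

Fix one such interval $[\lambda_1,\lambda_2]$. Call the runs at $\lambda_1$ *fine* and those at $\lambda_2$ *coarse*. For every $\lambda$ in the interval, $\theta^*(\lambda)$ is constant on fine runs and jumps between coarse runs in known directions. So each coarse run gives a task.

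The penalty at such a jump is $0$ or $\lambda\theta_t-\lambda\theta_{t-1}$. We assign each of the two terms to the run containing its variable. This writes $\min\Psi_\lambda$ as a sum of *shares* of the coarse runs.

Call a coarse run *passive* if it is also fine, has at most $g$ indices, and is neither first nor last. At most $2n/g$ fine runs are not coarse. Hence only $O(n/g)$ fine runs lie outside passive runs.

**Passive runs.** The share of a passive run $I$ is
$$\min_\tau\Big(\sum_{t\in I}E_t(\tau)+\kappa\lambda\tau\Big)$$
for a fixed $\kappa\in\{0,\pm1\}$. Indeed, the value of $\theta^*$ on $I$ is a local, and hence global, minimizer of this convex function. By Lemma 3.4, that value is one of $O(|I|^2)$ candidates.

As a function of $\lambda$, the share is therefore a lower envelope of $O(|I|^2)$ lines, which we compute in $\tilde O(|I|^3)$ time. We store the sum of these envelopes. Over all $O(g)$ intervals this takes $\tilde O(ng^3)$ time, and a lookup takes $O(\log n)$ time.

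**The other runs.** For each $\lambda$ in the batch, we run the recursion of Section 3 on the remaining coarse runs, treating every fine run as one variable. Since $\theta^*$ is integral and polynomially bounded, we take $\tau$ to be the integer midpoint of the range and stop when $\beta=\alpha+1$. The depth is $O(\log n)$.

Consider a task $I=[l,r]$. Whether a fine run contains a forced bit is visible at its endpoints. For every other fine run, we need the sum of $e_t(F_t+\tau)=E_t(\tau+1)-E_t(\tau)$ over the run. When a task stops, we need the sum of $E_t(\beta)$.

In each of these sums, we evaluate the $O(b)$ terms in incomplete blocks directly. The complete blocks are covered by values $S_{T,J}$. All arguments of $q$ here lie in $[G_{l-1},G_{r+1}]$ and are nondecreasing in $t$. On that range, $q$ takes values among $z_l,\dots,z_{r+1}$ and at most one further point. So only $O(|I|/b+1)$ pairs $(T,J)$ occur in the task, and binary searches find them.

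**Running time.** At one depth, one value of $\lambda$ needs $\tilde O(bn/g)$ direct work and $O(n/b)$ values $S_{T,J}$. We compute these values for all $O(n)$ choices of $\lambda$ together, using Lemma 4.2. The total time is
$$\tilde O\big(ng^3+n^2b/g+n^2b^{-\varepsilon_0}\big)=\tilde O(n^{2-\varepsilon_0/7}),$$
which proves Theorem 1.3.

## 5 Lower Bounds

We first prove Theorem 1.4. Let $a_0,\dots,a_{N-1}$ and $b_0,\dots,b_{N-1}$ be vectors in $\{0,1\}^D$. For finite $p$, we detect orthogonal pairs $(a_i,b_j)$ with $i\le j$. Exchanging the two lists handles the other pairs.

**An auxiliary cost.** A red point is a number $x$. A blue point is a number $y$ together with a height $h\in\{1,2\}$, and is called *low* or *high* accordingly. Matching them costs
$$w(x;y,h)=(y-x)^2/h .$$
In an optimal perfect matching, blue points of equal height are matched in order, by strict convexity. The next observation says that a low and a high edge do not cross either, when edges are drawn from $(x,0)$ to $(y,h)$.

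**Observation 5.1.** *Suppose an optimal matching joins $x$ to a high point $y$ and joins $x'\ne x$ to a low point $y'$. Then $x'<x$ if and only if $y'<(x+y)/2$.*

Indeed, exchanging the partners changes the cost by $(x'-x)(2y'-x-y)-(x'-x)^2/2$, and this must be nonnegative.

**The gadget.** Let $d=4D$. For $v\in\{0,1\}^D$, obtain $\hat v\in\mathbb Z^d$ by replacing each entry $v_\ell$ with $(v_\ell,-v_\ell,-v_\ell,v_\ell)$. Then $\sum_r\hat v_r=\sum_rr\hat v_r=0$ and $\langle\hat a,\hat b\rangle=4\langle a,b\rangle$. Define the increasing sequences
$$\xi_r(a)=8d(2r-d)+\sum_{\ell\le r}\hat a_\ell\quad(0\le r\le d),\qquad\eta_r(b)=2(2r-d-1)+\hat b_r\quad(1\le r\le d).$$
We have $\xi_d=-\xi_0=8d^2$, $\xi_{d/2}=0$ and $|\eta_r|<2d$.

Let $\Gamma_{a,b}(\sigma)$ be the least cost of matching the red points $\xi_r(a)$ to the low points $\eta_r(b)$ and one high point $\sigma$. Put $\sigma_0=1/(2d^2)$. We only use $\sigma\in\{0,\pm\sigma_0\}$, and write $\partial f=f(\sigma_0)+f(-\sigma_0)-2f(0)$.

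**Lemma 5.2.** $\partial\Gamma_{a,b}=\sigma_0^2-8\,[\langle a,b\rangle=0]$.

*Proof.* Let $\gamma_r$ be the cost when the high point takes $\xi_r$ and the remaining points are matched in order. Then
$$\gamma_r-\gamma_{r-1}=(\xi_r-\xi_{r-1})\Big(2\eta_r-\frac{\xi_{r-1}+\xi_r}2-\sigma\Big).$$
The midpoint $(\xi_{r-1}+\xi_r)/2$ has absolute value at least $8d-\frac12>|2\eta_r-\sigma|$. So the difference is positive for $r\le d/2$ and negative for $r>d/2$. Hence $\Gamma_{a,b}=\min(\gamma_0,\gamma_d)$.

Sum the differences, using $\xi_r-\xi_{r-1}=16d+\hat a_r$. This gives
$$\gamma_d-\gamma_0=2\langle\hat a,\hat b\rangle-\frac{\xi_d^2-\xi_0^2}2-16d^2\sigma=8\big(\langle a,b\rangle-\sigma/\sigma_0\big).$$
Thus $\Gamma_{a,b}(\sigma)=\gamma_0$, except that it equals $\gamma_0-8$ when $\sigma=\sigma_0$ and $\langle a,b\rangle=0$. Finally, $\partial\gamma_0=\sigma_0^2$. ∎

**Combining the gadgets.** Let $L=100d^2$, and set $a_i=0$ for $i<0$. Create the following points:

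- a red cluster $\{Li+\xi_r(a_i)\}_r$ for every integer $i<N$;
- a low cluster $\{Lj+\eta_r(b_j)\}_r$ for $0\le j<N$;
- a high point $Lj+\sigma$ for every integer $j\ge0$.

For $0\le t<N$, put $k_t=(d+1)N+(d+2)t$. The instance $\mathcal I_t$ consists of the $k_t$ rightmost red points, all low points, and the $N+(d+2)t$ leftmost high points. It has $k_t$ points of each color, and $\mathcal I_0\subset\mathcal I_1\subset\cdots$. Let $f_t(\sigma)$ be its optimal perfect matching cost.

**Lemma 5.3.** $\partial f_t=(N+(d+2)t)\,\sigma_0^2-8t-8\,|\{j:\ t\le j<N,\ \langle a_{j-t},b_j\rangle=0\}|$.

*Proof.* Move the red points right by $Lt$ and the high points left by $Lt$. In the new coordinates, the old cost of an edge is
$$w(x;y,h)+2Lt(y-x)+hL^2t^2 .$$
All perfect matchings therefore change by the same amount. This amount is affine in $\sigma$, so it does not affect $\partial f_t$.

The red cluster at $Li$ now carries $a_{i-t}$. Give its point $Li+\xi_r$ the number $u=(d+1)i+r$, and give the high point $Lj+\sigma$ the number $j$. These numbers range over
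$$-t\le u<(d+1)(N+t),\qquad -t\le j<N+(d+1)t .$$

Suppose an optimal matching joins the high point $j$ to the red point $u=(d+1)i+r$. Let $\ell$ be the number of low points to the left of their midpoint. There are $u+t$ red points to the left of $u$ and $j+t$ high points to the left of $j$. By Observation 5.1,
$$\ell=u-j=di+r+(i-j).$$
The midpoint is within $5d^2$ of $L(i+j)/2$. This has two consequences.

- If $i>j$, the midpoint is more than $2d$ to the left of $Li$, so $\ell\le d\max(i,0)$. Since $\ell>di$, we get $i<0$ and $\ell=0$.
- If $i<j$, the midpoint is more than $2d$ to the right of $Li$, so $\ell\ge d\min(i+1,N)$. Since $\ell<d(i+1)$, we get $i\ge N$ and $\ell=dN$.

Hence $i=j$ whenever $0\le j<N$. For $j<0$ we always have $\ell=0$, including when $i=j$, so $u=j$. For $j\ge N$ we likewise have $\ell=dN$, so $u=j+dN$.

These $(d+2)t$ outer edges do not depend on $\sigma$, and each contributes $\sigma_0^2$ to $\partial f_t$. They use exactly the red points outside the clusters $0,\dots,N-1$. Each of these clusters gives one point to its own high point. Since the low points are matched in order, the other $d$ points of red cluster $j$ go to low cluster $j$.

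The choices in different clusters are independent, so the remaining cost is $\sum_{j=0}^{N-1}\Gamma_{a_{j-t},b_j}(\sigma)$. Apply Lemma 5.2, noting that $a_{j-t}=0$ for $j<t$. ∎

Knowing every $f_t(\sigma)$ within $\frac12$ thus decides the OV instance. It remains to read these values from planar profiles.

*Proof of Theorem 1.4 for finite $p$.* For each of the three values of $\sigma$, we embed $\mathcal I_{N-1}$, which has $n=O(ND)$ points of each color. Below, $R=n^{O(1)}$ bounds $n$ and all coordinates apart from the terms involving $H$. The number $H$ is a sufficiently large power of $R$.

*The case $p=1$.* Place the $e$th red point from the right at $(x,-e)$. Place each low point at $(y,H)$ and the $j$th high point at $(y,2H+j)$. An edge with vertical extent $V=hH+O(n)$ has length
$$V+\frac{w(x;y,h)}{2H}+O(R^4/H^2).$$
The total vertical extent of a matching is an integer that depends only on the matched points. The other terms sum to less than $1$. So an optimal $k_t$-matching uses the highest red and the lowest blue points, which are those of $\mathcal I_t$. Up to a known quantity, $2H\,C_{k_t}$ is therefore $f_t(\sigma)+O(nR^4/H)$.

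*The case $p>1$.* Let $T=3LN$ and define
$$u=\Big(x,\ \frac{x^2}2-Tx\Big),\qquad v=\Big(\frac{2y}h+T(h-1),\ (p-1)(h-1)\Big).$$
Place the red point at $u$ and the blue point at $v+(H,0)$. A direct calculation gives
$$(p-1)u_1v_1+u_2v_2=(p-1)\big(x^2+y^2/h-w(x;y,h)\big).$$
By Taylor expansion, the $p$th power of the distance is
$$H^p+pH^{p-1}(v_1-u_1)+\frac p2H^{p-2}\big((p-1)(v_1-u_1)^2+(v_2-u_2)^2\big)+O(R^3H^{p-3}).$$
First coordinates of points of one color differ by at least $1$. So the second term forces an optimal $k_t$-matching to use the rightmost red and the leftmost blue points. By the choice of $T$, all low points precede all high points, so these are the points of $\mathcal I_t$.

The third term equals $p(p-1)H^{p-2}w(x;y,h)$ plus terms that each depend on one endpoint only. Up to a known quantity, $C_{k_t}/(p(p-1)H^{p-2})$ is therefore $f_t(\sigma)+O(nR^3/H)$.

In both cases, the known quantities are prefix sums. Scaling by a polynomially large integer clears the denominators and makes an additive error of $1$ negligible. Thus an $O(n^{2-\varepsilon})$-time algorithm would solve OV in $\tilde O((ND)^{2-\varepsilon}+ND)$ time.

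The dynamic statement follows because the instances $\mathcal I_t$ are nested and $C_{k_t}$ is the optimal perfect matching cost of the embedded $\mathcal I_t$. ∎

*Proof of Theorem 1.4 for $p=\infty$.* Pad both lists to length $2N$ with all-ones vectors, which does not change the answer. Let $K=3D$. For $0\le i,j<2N$, create the clusters
$$R_i=\{(-Ki,\ 3\ell+1-a_i[\ell])\}_{\ell\in[D]},\qquad B_j=\{(K(j+1),\ 3\ell-1+b_j[\ell])\}_{\ell\in[D]} .$$
Fix $0\le s<2N$, and consider the graph of red–blue pairs at distance at most $K(s+1)$. Between $R_i$ and $B_j$, this graph is complete if $i+j<s$ and empty if $i+j>s$. If $i+j=s$, it consists of the pairs at equal height, which form a matching of size $\langle a_i,b_j\rangle$.

Take a vertex cover. Let $i$ and $j$ be the numbers of initial red and blue clusters that it contains entirely. Then $i+j\ge s$. If $i+j>s$, the cover has at least $Ds+D$ vertices. If $i+j=s$, it has at least $Ds+\langle a_i,b_j\rangle$ vertices. This bound is attained by those initial clusters together with one endpoint of each edge between $R_i$ and $B_j$.

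By König's theorem, the maximum matching has size $Ds+\min_{i+j=s}\langle a_i,b_j\rangle$. So $C_{Ds+1}>K(s+1)$ exactly when some pair with $i+j=s$ is orthogonal. Squared distances are integers, so after scaling this test tolerates additive error $1$. ∎

The two reductions of Theorem 1.5 are given in Appendix B.

## A Omitted Proofs

### A.1 Proof of Lemma 3.3

The function $B_\tau$ is submodular, so it has a smallest minimizer $x(\tau)$. Let $\tau<\tau'$, $x=x(\tau)$ and $x'=x(\tau')$. As $\tau$ grows, the coefficients do not decrease and the boundary bits do not increase. Hence
$$B_\tau(x\vee x')+B_{\tau'}(x\wedge x')\le B_\tau(x)+B_{\tau'}(x').$$
So $x\wedge x'$ minimizes $B_{\tau'}$, and $x'\le x$.

The map $\tau\mapsto x(\tau)$ is a right-continuous step function. It is all ones for very small $\tau$ and all zeros for very large $\tau$. Therefore $x_t(\tau)=[\theta^*_t>\tau]$ for some vector $\theta^*$. For every $\theta$,
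$$\Psi_\lambda(\theta)-\Psi_\lambda(\theta^*)=\int\big(B_\tau([\theta>\tau])-B_\tau(x(\tau))\big)\,d\tau\ge0 .$$
If equality holds, then $[\theta>\tau]\ge x(\tau)$ for almost every $\tau$, so $\theta\ge\theta^*$. ∎

### A.2 Proof of Lemma 4.1

Choose $\tau$ strictly between $\theta^*_{t-1}(\lambda')$ and $\theta^*_t(\lambda')$. Let $x$ and $x'$ be the smallest minimizers of $B_\tau$ for $\lambda$ and $\lambda'$. Then $x'_{t-1}\ne x'_t$. It suffices to show that $x$ agrees with $x'$ at both positions.

Suppose they differ at one of them. Let $K$ be the maximal interval containing that position on which the pair of bits $(x,x')$ is constant. It avoids the boundary indices, where $x$ and $x'$ agree. Flip $K$ in both vectors to obtain $y$ and $y'$. The sum of the linear terms is unchanged.

Let $U(x)=\sum_i(x_i-x_{i-1})_+$. This is half the number of switches in $x$, plus a constant. By maximality of $K$, the combined number of switches does not grow at either end of $K$. So
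$$U(y)+U(y')\le U(x)+U(x').$$
In $x'$, the switch at $t$ disappears and at most one switch appears. So $U(y')\le U(x')$.

Multiply these inequalities by $\lambda$ and $\lambda'-\lambda$, respectively, and add them. The sum of the two objectives has not grown, so $y$ and $y'$ are minimizers as well. But one of them was obtained by turning ones into zeros, a contradiction. ∎

### A.3 Proof of Lemma 4.2

For $s\ge G_t$ we have $e_t(s)=(q(s)-z_t)^p-(q(s)-z_{t+1})^p$. For $s<G_t$ we have $(-1)^p$ times the same expression. Put $Q_k(s)=\int_0^sq(u)^k\,du$. Then
$$E_t(\tau)=\pm\sum_{k<p}a_{t,k}\big(Q_k(F_t+\tau)-Q_k(G_t)\big)$$
for integers $a_{t,k}$. If $q(F_t+\tau)=z_j$, the sign depends only on whether $j>t$, and $Q_k(F_t+\tau)$ is affine in $F_t+\tau$ with coefficients depending only on $j$ and $k$. We tabulate these coefficients. One value of $E_t$ then needs one binary search.

Each function $S_{T,T}$ has $O(b^2)$ linear pieces. We tabulate all of these functions in $\tilde O(nb^2)$ time.

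For $T\ne J$, the sign is constant on $T\times J$. The indicator of $q(F_t+\tau)=z_j$ is a difference of two threshold indicators. So $S_{T,J}(\tau)$ is a combination, with coefficients $1$ and $\tau$, of $O(p)$ sums of the form
$$\sum_{t\in T,\ j\in J}u_tv_j\,[F_t+y_j+\tau\ge0],$$
where the integers $u_t,v_j,y_j$ do not depend on $\tau$.

We reduce the inequality to equalities in the manner of [VW13]. Shifting $\tau$ if necessary, assume that all $y_j$ are negative. Let
$$D_k=\lfloor F_t/2^k\rfloor+\lfloor y_j/2^k\rfloor+\lfloor\tau/2^k\rfloor .$$
Then $D_k$ equals $2D_{k+1}$ plus the sum of the three $k$th bits, and $D_k<0$ for some $k=O(\log n)$. Since $D_{k+1}\ge0$ implies $D_k\ge0$, we have $D_0\ge0$ exactly when $D_k\ge0>D_{k+1}$ for some $k$, and this $k$ is unique. The latter condition says that $D_{k+1}=-1$ and at least two of the three $k$th bits are $1$.

Split the sum according to $k$ and these bits. Merge items with equal keys by adding their weights, and split the weights by sign and binary digit. For $b$ values of $\tau$, this leaves $\operatorname{polylog}n$ instances of Fact 1.6(ii).

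Finally, group the $K$ queries by $(T,J)$ into sets of at most $b$. There are $O(K/b+(n/b)^2)$ such sets, and each takes $\tilde O(b^{2-\varepsilon_0})$ time. ∎

## B Omitted Lower Bounds

We prove Theorem 1.5.

**Minimum-Weight Triangle.** The construction adapts reductions to dynamic matching [AV14, Dah16]. We may assume a complete tripartite graph with parts $I,J,K$ of size $n$ and weights $w\in[0,W]$. Build the following bipartite graph.

- Each $v\in I\cup J$ has a red copy and a blue copy, joined at cost $0$.
- The red copy of $i\in I$ is joined to the blue copy of $j\in J$ at cost $w(i,j)$.
- Each $k\in K=[n]$ has a red vertex $s_k$, joined to the blue copy of each $i\in I$ at cost $w(k,i)$.
- Each $k$ has a blue vertex $t_k$, joined to the red copy of each $j\in J$ at cost $w(j,k)$.
- A blue vertex $s_k'$ is joined to $s_k$, and a red vertex $t_k'$ is joined to $t_k$, both at cost $0$.

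All other pairs cost $3W+1$. Rank the red vertices with the copies first, followed by $s_1,t_1',s_2,t_2',\dots$. Rank the blue vertices with the copies first, followed by $t_1,s_1',t_2,s_2',\dots$. To each cost add $4n(3W+1)+1$ times the sum of the ranks of its endpoints. An optimal $\ell$-matching then uses the first $\ell$ vertices of each color.

Take $\ell=2n+2k-1$. A perfect matching of these vertices that avoids the expensive pairs must use $s_hs_h'$ and $t_ht_h'$ for all $h<k$. The remaining edges trace one triangle $k,i,j$ and join all other copies to their twins. Up to a known offset, $C_\ell$ is therefore the least weight of a triangle through $k$.

**3SUM.** After shifting, we have sets $A,B\subset(U,2U)$ and $S\subset(2U,4U)$ of integers, and we ask whether $A+B$ meets $S$. Let $A_0=0$, let $A_1<\dots<A_n$ be the elements of $A$, and let $A_{n+1}=4U$. Define $B_j$ in the same way. For $0\le i,j\le n$, put red mass $A_{i+1}-A_i$ at $-(i+1)$ and blue mass $B_{j+1}-B_j$ at $j+1$.

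An optimal plan of mass $m$ takes the $m$ units of each color nearest to the origin and matches them in order. So the red unit at depth $u$ is matched to the blue unit at depth $m-u$. Define $w_{ij}$ by
$$(i+j+2)^p=\sum_{i'\le i,\ j'\le j}w_{i'j'} .$$
Integrating over $u\in[0,m]$ gives
$$C(m)=\sum_{0\le i,j\le n}w_{ij}\,(m-A_i-B_j)_+ .$$
For $i,j\ge1$, the number $w_{ij}$ is a second difference of $x^p$, and it is positive because $p\ge2$. Pairs with $i=0$ or $j=0$ have $A_i+B_j<2U$. Hence, for $m\in S$, we have $C(m+1)-2C(m)+C(m-1)>0$ exactly when $m\in A+B$. ∎
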